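# Lifting Galois covers of curves with plane singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic $p>0$. We prove that every Galois cover of smooth projective curves over $k$, whatever its group, is the normalization of a component of a generically étale cover which lifts to characteristic zero and has only plane singularities. When the inertia groups are nilpotent, no other component is needed, so Garuti's birational lifting theorem holds with plane cusps. We also lift covers of nodal curves with arbitrary cyclic-by-$p$ stabilizers at the nodes, and deduce that group actions on ordinary curves lift once tails are attached. Examples show that in general the extra components cannot be omitted and the singularities cannot be taken to be nodes.

---

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $R$ is a discrete valuation ring finite over $W=W(k)$, which we enlarge when necessary. Let a finite group $G$ act on a reduced connected projective $k$-curve $Y_0$, freely on a dense open set. A *lifting* of $(Y_0,G)$ is a flat projective $R$-curve with an action of $G$, with smooth generic fibre and special fibre $(Y_0,G)$. Smooth curves with group action often have no lifting. We study the following question:

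*For an arbitrary group $G$, which singularities must be allowed in order to obtain liftings?*

For smooth $Y_0$, tame actions lift by Grothendieck's theory. Actions with cyclic stabilizers lift by the theorem of Obus–Wewers and Pop ([OW], [Po]), conjectured by Oort; small $p$-exponents had been treated earlier (see [GM]). The recent preprints [Ha] and [KR] deal with further groups whose Sylow $p$-subgroups are cyclic. For most other groups there are obstructions ([Be], [CGH]; see [Ob] for a survey). For instance, an abelian group which is neither cyclic nor a $p$-group is never the stabilizer of a smooth point in a liftable action [Gr].

For nodal $Y_0$, the tame case is classical [Ek]. Henrio [He1] proved a local-global principle and lifted nodes with cyclic or dihedral stabilizers whose branch-preserving subgroup has order not divisible by $p^3$. See also [He2] and [BM]. When the stabilizer of a node preserves both branches, a necessary condition for lifting is that the action be *Kummer*: the characters on the two tangent lines are mutually inverse.

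The closest earlier result valid for all groups is due to Garuti ([Ga], refined in [Sa]). Every Galois cover of smooth curves lifts after its ramification points are replaced by unibranch singularities. That theorem gives no bound on their embedding dimension. Our main result achieves the smallest possible bound.

**Theorem A.** *Let a finite group $G$ act faithfully on a smooth connected projective $k$-curve $Y$, and let $\mathcal X$ be a smooth projective $R$-curve lifting $X=Y/G$. After enlarging $R$, there exist a blow-up $\mathcal X'\to\mathcal X$, whose special fibre is $X$ with projective lines attached transversally at some branch points, and a normal $G$-Galois cover $\mathcal Y\to\mathcal X'$ with smooth, geometrically connected generic fibre, such that:*

1. *$\mathcal Y_k$ is reduced, $G$ acts freely on a dense open subset of it, and all its singularities are plane curve singularities.*
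2. *Exactly one component of $\mathcal Y_k$ dominates $X$. Its normalization is the $G$-cover $Y$, and the normalization map is bijective. The other components are smooth.*
3. *Lines are attached only at branch points whose inertia groups are not nilpotent.*

*In particular, if $G$ is a $p$-group, then $\mathcal X'=\mathcal X$, and $\mathcal Y_k$ differs from $Y$ only by plane cusps.*

The same method lifts nodes with arbitrary stabilizers. In 3.1 we define, by a condition on one cohomology class, what it means for an action on $k[[z]]$ to have *weight* $j$, where $j$ is an integer prime to $p$.

**Theorem B.** *Let $G$ act on a connected projective nodal curve $Y_0$, freely on a dense open set. Assume that the stabilizers of smooth points are cyclic. Assume that the stabilizer of each node preserves the branches, that its action is Kummer, and that the two branches have weights $j$ and $-j$ for some $j$. Then $(Y_0,G)$ has a lifting.*

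**Corollary C.**

1. *A finite group is the stabilizer of a node, preserving its branches, in some liftable action on a nodal curve if and only if it is an extension of a cyclic group of order prime to $p$ by a $p$-group.*
2. *Let $G$ act faithfully on a smooth connected projective curve $Y$ with trivial second ramification groups. This holds whenever $Y$ is ordinary of genus at least $2$. Then the conclusions (1) and (2) of Theorem A hold with $\mathcal Y_k$ nodal and with $Y$ itself as a component.*

Theorem A is sharp in two ways. Without the attached lines, there is no bound on the embedding dimension valid for all groups (Proposition 4.1). For every $p$, plane singularities cannot be replaced by nodes (Proposition 4.2). We do not obtain a necessary and sufficient criterion for lifting an individual node, and we do not control $R$.

We use Pop's strategy [Po]: deform in characteristic $p$, lift the generic member, and specialize. The new point is the source of the deformations. We cut a germ out of a smooth space by equations which form a $1$-cocycle, and we perturb that cocycle. For a general perturbation, the fixed locus of a $p$-group needing $d$ generators has codimension at least $d$. Only cyclic stabilizers then survive on a curve. This is an equivariant general position argument, in the spirit of the Godeaux–Serre construction.

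Section 1 reduces the problem to characteristic $p$. Section 2 proves the general position statement. Section 3 constructs the local liftings and proves the theorems. Section 4 contains the two counterexamples.

We use the following notation.

- $I=P\rtimes C$, where $P$ is a finite $p$-group and $C$ is cyclic of order $m$ prime to $p$.
- A *local action* is a faithful action of $I$ on $k[[z]]$. Its *tangent character* $\theta:I\to k^\times$ is defined by $\sigma(z)\equiv\theta(\sigma)z \bmod z^2$, and has kernel $P$.
- For a $k[I]$-module $M$ and a character $\psi:I\to k^\times$, $M(\psi)$ is $M$ with the action $b\mapsto\psi(\sigma)\sigma(b)$. The coboundary of $b\in M(\psi)$ is $\delta b=(\psi(\sigma)\sigma(b)-b)_\sigma$.
- For a $p$-group $H$, $d(H)=\dim_k\operatorname{Hom}(H,k)$. Thus $H$ is cyclic if and only if $d(H)\le1$.
- The *inertia group* of a prime $\mathfrak p$ of a ring $A$ with group action is the subgroup that preserves $\mathfrak p$ and acts trivially on $A/\mathfrak p$.
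- Differentials of complete local rings are continuous differentials.

## 1. Formal germs of covers

### 1.1. Definitions and known results

A *$G$-cover* over $k$ is a finite $G$-invariant morphism $Y_0\to X_0$ of reduced projective curves, with $X_0$ nodal, which is a $G$-torsor over a dense open set.

Completing at a closed point of $Y_0$ with stabilizer $I$ gives a *germ* $(O,O_0,I)$. Here $O_0$ is $k[[t]]$ or $k[[t,t']]/(tt')$, and $O$ is a reduced local finite $O_0$-algebra which is an $I$-torsor away from the closed point. We only consider germs in which $I$ preserves every branch.

**Definition 1.1.** Let $S$ be a complete noetherian local $W$-algebra with residue field $k$. A *deformation* of the germ over $S$ consists of a ring
$$\mathcal A_0=S[[T]]\quad\text{or}\quad \mathcal A_0=S[[T,T']]/(TT'-b),\qquad b\in\mathfrak m_S,$$
a finite $\mathcal A_0$-algebra $\mathcal A$, flat over $S$, with an $\mathcal A_0$-linear action of $I$, and an identification of their reduction with the germ.

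It is a *smoothing* if $S=R$, the ring $\mathcal A[1/p]$ is regular, and $b\ne0$ in the nodal case.

We use two known theorems.

**Theorem 1.2** (Katz–Gabber, [Ka, 1.4.1]). *A Galois extension of $k((t))$ with group $I$ is the completion at $t=0$ of a smooth connected $I$-cover of $\mathbb P^1_k$ which is at most tamely ramified over $\infty$ and étale outside $\{0,\infty\}$.*

**Theorem 1.3** ([OW], [Po]). *Over any algebraically closed field $\Omega$ of characteristic $p$, a Galois cover of smooth projective curves with cyclic inertia groups lifts to a Galois cover of smooth curves over a finite extension of $W(\Omega)$.*

### 1.2. The local-global principle

The next lemma is the usual formal patching argument; compare [He1, §2] and [BM].

**Lemma 1.4.** *Let $Y_0\to X_0$ be a $G$-cover, and let $\Sigma\subset X_0$ be a finite set containing the nodes and the branch points. Above each point of $\Sigma$, choose a point of $Y_0$ and a deformation $(\mathcal A,\mathcal A_0)$ of its germ over $S$. Then $X_0$ has a projective deformation $\mathcal X$ inducing the rings $\mathcal A_0$. For any such $\mathcal X$, the cover has a deformation $\mathcal Y\to\mathcal X$ inducing the rings $\mathcal A$.*

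*Proof.* Local deformations of the nodes of a curve can be prescribed independently [DM, §1]. This gives $\mathcal X$.

Over $S/\mathfrak m_S^n$, the torsor over $X_0\setminus\Sigma$ extends uniquely. On a punctured formal neighbourhood of a point of $\Sigma$, the induced algebra $\operatorname{Ind}_I^G\mathcal A$ is a torsor with the same reduction, so it is uniquely isomorphic to this extension. Formal gluing produces a coherent algebra with $G$-action on $\mathcal X\otimes S/\mathfrak m_S^n$, flat over $S/\mathfrak m_S^n$. These algebras are compatible as $n$ varies, and Grothendieck's existence theorem algebraizes them. ∎

Suppose that all the chosen deformations are smoothings. Then both generic fibres are smooth. As the special fibres are reduced, $\mathcal Y$ and $\mathcal X$ are normal, and $\mathcal Y/G=\mathcal X$. If $Y_0$ is connected, the generic fibre of $\mathcal Y$ is geometrically connected.

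### 1.3. A criterion in characteristic $p$

**Proposition 1.5.** *Suppose that a germ has a deformation $\mathcal A$ over $S$, where $\mathcal A$ and $S$ are both power series rings over $k$, and $b\neq0$ in the nodal case. Suppose that every height one prime $\mathfrak p\subset\mathcal A$ with $\mathfrak p\cap S=0$ and nontrivial inertia group satisfies:*

- *(a) its inertia group is cyclic;*
- *(b) $\Omega_{\mathcal A/S}\otimes\kappa(\mathfrak p)$ has dimension one.*

*Then the germ has a smoothing.*

*Proof.* For $\sigma\ne1$, the fixed subscheme of $\sigma$ in $\operatorname{Spec}\mathcal A$ has artinian special fibre, so it is finite over $S$. Hence every prime with $\mathfrak p\cap S=0$ and nontrivial inertia has height one, and satisfies (a) and (b).

Take the Katz–Gabber cover of the normalization of each branch of $O$. The ring $O$ has finite codimension in its normalization. We may therefore pinch these curves together to get a connected $I$-cover $Y_0\to X_0$ with germ $O$ at one point $y$. All other points of $Y_0$ are smooth and have cyclic stabilizers. By Lemma 1.4, using trivial deformations at the other points, we obtain $\mathcal Y\to\mathcal X$ over $S$ inducing $\mathcal A$.

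We claim that the generic fibre of $\mathcal Y$ is smooth and has cyclic inertia groups. Since $\mathcal X$ is normal, $\mathcal Y/I=\mathcal X$. Thus at a point with trivial inertia, $\mathcal Y$ is étale over $\mathcal X$, whose generic fibre is smooth. A point with nontrivial inertia specializes to a closed point of $Y_0$. If that point is not $y$, the claim is clear. If it is $y$, the claim follows from (a) and (b) by faithful flatness of completion.

Let $\mathcal M$ be the stack over $W$ classifying two proper flat curves, an action of $I$ on the first, and an invariant morphism to the second. It is algebraic and locally of finite type, since this holds for the stack of curves and for spaces of morphisms between curves [St]. Let $\mathcal M^\circ$ be the open substack where $p$ is invertible and both curves are smooth.

By Theorem 1.3, the geometric generic fibre of $\mathcal Y\to\mathcal X$ lies in the closure of $\mathcal M^\circ$. Hence so does $Y_0\to X_0$.

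Choose a smooth affine chart $U\to\mathcal M$ and $u\in U(k)$ above $Y_0\to X_0$. As $U\to\mathcal M$ is open, $u$ lies in the closure of the preimage $U^\circ$ of $\mathcal M^\circ$. There is then a one-dimensional integral quotient of $\widehat{\mathcal O}_{U,u}$ whose generic point maps to $U^\circ$. Its normalization $R$ is finite over $W$. Completing the corresponding $R$-cover at $y$ gives a smoothing. ∎

## 2. Deformation techniques

### 2.1. Elementary cocycles

Let $M$ be a $k[I]$-module. For a subgroup $H\subset P$, a homomorphism $\chi:H\to k$ and an element $\ell\in M^H$, the map $h\mapsto\chi(h)\ell$ defines a class $\chi\ell\in H^1(H,M)$.

**Definition 2.1.** A cocycle in $Z^1(I,M)$ is *elementary* if its class is a sum of corestrictions $\operatorname{Cor}_H^I(\chi\ell)$ of this kind.

Coboundaries are elementary, and equivariant maps preserve elementary cocycles. Two further properties will be useful.

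- **(E1)** If $M\to M'$ is surjective on $H$-invariants for every $H\subset P$, then every elementary cocycle of $M'$ lifts to a cocycle of $M$. Indeed, lift the elements $\ell$ and then correct by a coboundary.
- **(E2)** A cocycle whose restriction to $P$ is elementary is itself elementary. Indeed, $\operatorname{Cor}_P^I\circ\operatorname{Res}$ is multiplication by $m$.

**Lemma 2.2.** *Let $I$ act on a $k$-algebra $B$, and let $\psi$ be a character of $I$. Let $\xi:B\to\kappa$ be a $k$-homomorphism to a field, whose stabilizer $H=\{g:\xi\circ g=\xi\}$ is contained in $P$.*

*As $\beta$ runs over the elementary cocycles of $B(\psi)$, the vectors $(\xi(\beta_\sigma))_{\sigma\in I}$ span a $\kappa$-space of dimension at least*
$$[I:H]-1+d(H).$$
*If $H\ne1$, one of these vectors has nonzero restriction to $H$.*

*Proof.* Let $\Phi$ be the space of functions $\varphi:I\to k$ for which there exists $\chi\in\operatorname{Hom}(H,k)$ with $\varphi(gh)=\varphi(g)+\chi(h)$ for all $g\in I$ and $h\in H$. It has dimension $[I:H]+d(H)$.

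For $\varphi\in\Phi$ and $\ell\in B^H$, put
$$\beta_\sigma=\sum_{g\in I/H}\bigl(\varphi(\sigma^{-1}g)-\varphi(g)\bigr)\,\psi(g)\,g(\ell).$$
This is the image of the cocycle $\sigma\mapsto\sigma\varphi-\varphi$ of $k[I/H]$ under the equivariant map $[H]\mapsto\ell$. It is elementary by Shapiro's lemma.

Two homomorphisms $B\to\kappa$ which agree on $B^H$ differ by an element of $H$ [Bo]. So for $g\notin H$, the restriction of $\xi\circ g$ to $B^H$ differs from that of $\xi$. By Dedekind's independence theorem, the $\kappa$-span of the vectors $(\xi(g\ell))_{g\in I/H}$ contains the indicator function of the coset $H$.

The span in the statement therefore contains the function $\sigma\mapsto\varphi(\sigma^{-1})-\varphi(1)$ for every $\varphi\in\Phi$. This function vanishes only for constant $\varphi$, and it restricts to $-\chi$ on $H$. Both assertions follow. ∎

### 2.2. A general position statement

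Let $I$ act on a power series ring $B$ over $k$. Fix a nonzero $\Delta\in B^I$, a unit $u$ of $B[1/\Delta]$ such that $uB$ is $I$-stable, and a cocycle $f\in Z^1(I,uB(\psi))$. The identity
$$\psi(\sigma)\sigma(f_\tau)=f_{\sigma\tau}-f_\sigma$$
shows that the elements $f_\sigma/u$ generate an $I$-stable ideal. We make two assumptions.

- (i) The $f_\sigma/u$, for $\sigma\neq1$, are part of a regular system of parameters of $B$.
- (ii) For some $x\in B$, the $|I|$ differentials $d(gx)$ are linearly independent at every prime not containing $\Delta$.

**Proposition 2.3.** *There are elementary cocycles $\beta^1,\dots,\beta^r$ of $\Delta uB(\psi)$ with the following property. Let $c=(c_1,\dots,c_r)$ be invariant indeterminates, and put*
$$F=f+\sum c_i\beta^i,\qquad A=B[[c]]/(F_\sigma/u:\sigma\ne1).$$
*Then every prime $\mathfrak p\not\ni\Delta$ of $A$ whose inertia group $H$ is contained in $P$ has height at least $d(H)$.*

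*Proof.* The ring $B^I$ is noetherian and $B$ is finite over it. So the elementary cocycles of $\Delta uB(\psi)$ form a finitely generated $B^I$-module. Let the $\beta^i$ be generators. Every elementary cocycle of $B[1/\Delta](\psi)$ lies in this module after multiplication by a power of $\Delta$.

Let $\mathfrak P\subset B[[c]]$ be the preimage of $\mathfrak p$, with residue field $\kappa$. The map $\xi:B[1/\Delta]\to\kappa$ has stabilizer $H$. Consider the differentials, in $\Omega_{B[[c]]/k}\otimes\kappa$, of two families of elements of $\mathfrak PB[[c]]_{\mathfrak P}$.

The first family consists of the elements $hg(x)-g(x)$, for $h\in H$ and $g\in I$. By (ii), their differentials span a space of dimension $|I|-[I:H]$. They have no components along the $dc_i$.

The second family consists of the $F_\sigma$. The components of the $dF_\sigma$ along the $dc_i$ form the matrix $(\xi(\beta^i_\sigma))$. By Lemma 2.2 it has rank at least $[I:H]-1+d(H)$.

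Together these differentials span a space of dimension at least $|I|-1+d(H)$. Since $B[[c]]_{\mathfrak P}$ is regular, its dimension is at least this number. The ring $A$ is defined by $|I|-1$ equations, so $\operatorname{ht}\mathfrak p\ge d(H)$. ∎

By (i), the ring $A$ is a power series ring over $k[[c]]$.

## 3. Construction of local liftings

### 3.1. Local actions with a weight

**Definition 3.1.** Consider a local action with tangent character $\theta$, and let $j$ be an integer prime to $p$. Write $\mathfrak m=zk[[z]]$. The action *has weight $j$* if the cocycle
$$\delta(z^j):\ \sigma\longmapsto\theta(\sigma)^{-j}\sigma(z^j)-z^j,$$
with values in $\mathfrak m^{j+1}(\theta^{-j})$, is elementary.

Replacing $z^j$ by another generator of the fractional ideal $\mathfrak m^j$ multiplies the class of this cocycle by a nonzero scalar. So the definition does not depend on $z$.

**Example 3.2.** *A local action with trivial second ramification group has weight $-1$.* By the Riemann–Hurwitz formula, the Katz–Gabber curve of the action of $P$ has genus $0$. So $P$ acts by translations $u\mapsto u+\chi(\sigma)$ on a generator $u$ of $\mathfrak m^{-1}$. The restriction of $\delta u$ to $P$ is $\chi\cdot1$, and (E2) applies.

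**Proposition 3.3.** *For every character $\theta$ of $I$ with kernel $P$ and every $j$ prime to $p$, there is a local action of $I$ with tangent character $\theta$ and weight $j$.*

*Proof.* Let $B=k[[x,\ r_g-\theta(g)\ (g\neq1)]]$, put $r_1=1$, and let $I$ act by
$$\sigma(x)=r_\sigma x,\qquad\sigma(r_g)=r_{\sigma g}/r_\sigma. \tag{1}$$
Take $\Delta=\prod_g g(x)$, $u=x^j$, $\psi=\theta^{-j}$ and $f=\delta u$. Then $f_\sigma/u=(r_\sigma/\theta(\sigma))^j-1$, so (i) holds. Condition (ii) holds because $g(x)=r_gx$.

Proposition 2.3 gives the equations
$$(r_\sigma/\theta(\sigma))^j=1-\sum c_i\beta^i_\sigma/u,\qquad\text{with }\beta_\sigma^i/u\in xB.$$
By $x$-adic iteration they have a unique solution with $r_\sigma\in\theta(\sigma)+x\,k[c][[x]]$. Thus $A=k[[c,x]]$.

The kernel of the action on $A$ lies in $P$ and is the inertia group of the zero ideal. By Proposition 2.3 it is trivial. So for each $\sigma\ne1$, some coefficient of $r_\sigma-1$ is a nonzero polynomial in $c$.

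Specializing $c$ to a general point of $k^r$ gives a faithful action on $k[[x]]$ with tangent character $\theta$. For this action, $\delta(x^j)$ is the image of the elementary cocycle $-\sum c_i\beta^i$ in $\mathfrak m^{j+1}(\psi)$. ∎

### 3.2. Local lifting for double points

**Proposition 3.4.** *Let $I$ act on $O=k[[x,y]]/(xy)$, inducing local actions on the two branches. Suppose that these have tangent characters $\theta,\theta^{-1}$ and weights $j,-j$. Then the germ $(O,O^I,I)$ has a smoothing.*

*Proof.* Let $B=k[[x,y,\ r_g-\theta(g)\ (g\ne1)]]$, with the action given by (1) and $\sigma(y)=y/r_\sigma$. The element $\Delta=xy$ is invariant.

Define a surjection $B\to O$ by sending $r_g$ to the function equal to $g(x)/x$ on the first branch and to $y/g(y)$ on the second. Both series have constant term $\theta(g)$, so this function belongs to $O$. The surjection is equivariant.

Put $u=x^j$ and $\psi=\theta^{-j}$. For $b\in B$, let $b_1,b_2$ be its restrictions to the branches. Consider the equivariant map
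$$u\cdot(x,y)B\longrightarrow x^{j+1}k[[x]]\oplus y^{-j+1}k[[y]],\qquad ub\longmapsto(x^jb_1,\ y^{-j}b_2). \tag{2}$$

This map is surjective on $H$-invariants for every $H\subset P$. To see this, write $N_H$ for the product of the $H$-conjugates. The invariants of the target are topologically spanned by

- the $N_H(x)^n$ with $n|H|>j$, and
- the $N_H(y)^n$ with $n|H|>-j$.

They are the images of the $H$-invariant elements $N_H(x)^n$ and $(xy)^jN_H(y)^n$ of the source, which tend to zero as $n$ grows.

By (E1), the elementary cocycle $(\delta(x^j),\delta(y^{-j}))$ lifts along (2) to a cocycle $\beta$ of $(u\cdot(x,y)B)(\psi)$. Put $f=\delta u-\beta$. Each $f_\sigma/u$ vanishes in $O$, and
$$f_\sigma/u\equiv(r_\sigma/\theta(\sigma))^j-1\pmod{(x,y)}.$$
So (i) and (ii) hold. The quotient $B/(f_\sigma/u)$ is $k[[x,y]]$, and its action induces the given one modulo $xy$.

Proposition 2.3 now gives an action on $\mathcal A=k[[c,x,y]]$. Regard $\mathcal A$ as an algebra over $S=k[[c,a]]$ through $a=xy$. It is a deformation of the germ, with $T=\prod_g g(x)$, $T'=\prod_g g(y)$ and $b=a^{|I|}$.

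Let $\mathfrak p$ be a height one prime with $\mathfrak p\cap S=0$. Since $xy\notin\mathfrak p$, condition (b) of Proposition 1.5 holds. If $\sigma$ lies in the inertia group $H$ of $\mathfrak p$, then $r_\sigma-1\in\mathfrak p$, so $\theta(\sigma)=1$. Hence $H\subset P$, and $d(H)\le1$ by Proposition 2.3. Thus (a) holds as well. ∎

The condition on weights is not necessary. For $I=\mathbb Z/p$ it forces the sum of the two ramification jumps to be divisible by $p$, whereas all such nodes lift by [He1].

### 3.3. Local lifting for plane singularities

Now fix an *arbitrary* local action, with tangent character $\theta$. Put $L=k((z))$ and $O_L=k[[z]]$. Choose a uniformizer $s$ of $L^P$ with $\sigma(s)=\theta(\sigma)^{|P|}s$. Then $t=s^m$ is a uniformizer of $L^I$.

Let
$$B=k[[s,\ x_g\ (g\in I)]],\qquad\sigma(x_g)=x_{\sigma g}.$$
Each $w\in zO_L$ defines an equivariant $k[[s]]$-homomorphism $\xi_w:B\to O_L$, given by $x_g\mapsto g(w)$. In this subsection all cocycles and coboundaries are twisted by $\theta$.

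By Proposition 3.3, there is an auxiliary local action on $k[[x]]$ with tangent character $\theta^{-1}$ and weight $1$. The map $x_g\mapsto g(x)$ sends the square of the maximal ideal of $k[[x_g:g\in I]]$ onto $x^2k[[x]]$. It is surjective on $H$-invariants for $H\subset P$, because these invariants are spanned by powers of norms. By (E1), the cocycle $\delta x$ lifts to a cocycle $\beta^0$ with values in that square.

The next lemma maps the given action birationally into a surface cut out by a cocycle.

**Lemma 3.5.** *There exist $w\in zO_L$ and a cocycle $\beta$ of $\mathfrak m_B^2(\theta)$ such that*
$$\beta\equiv\beta^0 \pmod s,\qquad\delta w=\xi_w(\beta),\qquad \xi_w(B[1/t])=L.$$

*Proof.* Choose $\tau\in L$ of trace $1$ over $L^I$; then $|\tau|\ge1$. For a cocycle $\eta$ of $L(\theta)$, put
$$\lambda(\eta)=-\sum_{g\in I}\eta_g\,g(\tau).$$
Then $\delta\lambda(\eta)=\eta$ and $|\lambda(\eta)|\le|\tau|\max_g|\eta_g|$.

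Fix $n\geq1$ with $|t^n\tau^2|<1$, and let $J\subset B$ be the ideal generated by $t^n$ and the $x_g$. For $b\in J^2$ and $w,w'\in t^nO_L$,
$$|\xi_w(b)|\le|t|^{2n},\qquad|\xi_w(b)-\xi_{w'}(b)|\le|t|^n|w-w'|. \tag{3}$$

Let $\beta\in\beta^0+Z^1(I,t^{2n}B(\theta))$. By (3), the map $w\mapsto\lambda(\xi_w\beta)$ is a contraction of $t^nO_L$. Its fixed point $w=w(\beta)$ satisfies $\delta w=\xi_w(\beta)$.

The ring $\xi_w(B[1/t])$ is a field between $L^P$ and $L$. It therefore equals $L^H$, where $H=H(\beta)\subset P$ is the stabilizer of $\xi_w$. Choose $\beta$ with $|H|$ minimal, and suppose that $H\ne1$.

By Lemma 2.2 there is a cocycle $\gamma$ of $B(\theta)$ with
$$\mu:=\max_{h\in H}|\xi_w(\gamma_h)|>0.$$
We first arrange that
$$|\xi_w(\gamma_\sigma)|\le|\tau|\mu\quad\text{for all }\sigma\in I. \tag{4}$$
Let $\tau_H$ be the sum of the $g(\tau)$ over representatives of $H\backslash I$. It has trace $1$ over $L^H$. Put $b=-\sum_{h\in H}\xi_w(\gamma_h)\,h(\tau_H)$. Then $|b|\le|\tau|\mu$, and $\delta b$ agrees with $\xi_w(\gamma)$ on $H$.

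Consequently $\xi_w(\gamma)-\delta b$ is the coboundary of an element of $L^H$, say of $\xi_w(b')$ with $b'\in B[1/t]$. Replace $\gamma$ by $\gamma-\delta b'$, and multiply by a power of $t$ to clear denominators. With $\mu$ rescaled accordingly, (4) holds.

Now put $\beta'=\beta+\varepsilon\gamma$, where $\varepsilon=t^i$ with $i\ge2n$, and let $w'=w(\beta')$. We have
$$w'-w=\lambda(\xi_{w'}\beta'-\xi_w\beta')+\varepsilon\lambda(\xi_w\gamma).$$
By (3) and (4), this gives $|w'-w|\le|\varepsilon||\tau|^2\mu$.

For $h\in H$ we have $\xi_w(\beta_h)=h(w)-w=0$, so
$$h(w')-w'=(\xi_{w'}\beta'_h-\xi_w\beta'_h)+\varepsilon\,\xi_w(\gamma_h).$$
The first term has absolute value at most $|t^n\tau^2||\varepsilon|\mu<|\varepsilon|\mu$. For some $h$, the second has absolute value $|\varepsilon|\mu$. That element $h$ does not belong to $H(\beta')$.

On the other hand, an element outside $H$ moves $s$ or some $g(w)$. For large $i$ it therefore moves $s$ or some $g(w')$. So $H(\beta')\subsetneq H$, which contradicts minimality. ∎

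Take $w$ and $\beta$ as in the lemma, and put $f=\delta x_1-\beta$, that is,
$$f_\sigma=\theta(\sigma)x_\sigma-x_1-\beta_\sigma.$$
Writing $x=x_1$, we have $B/(f_\sigma)=k[[s,x]]$, and $\xi_w$ factors through this ring. Modulo $s$, its action is the auxiliary action on $k[[x]]$.

Let $N\in B^P$ be the projection of $\prod_{g\in P}x_g$ to the eigenspace of $I/P$ with character $\theta^{-|P|}$. Its image in $k[[x]]$ has order $|P|$. The element $h(s)=\xi_w(N)$ lies in $sk[[s]]$ and in the same eigenspace. Put
$$s'=N-h(s).$$
The product $ss'$ is invariant.

By Weierstrass division, $k[[s,x]]/(s')$ is free of rank $|P|$ over $k[[s]]$. It maps onto $k[[s]][w]$, which has the same rank by Lemma 3.5. Hence
$$k[[s,x]]/(s')\ \simeq\ k[[s]][w]\subset O_L. \tag{5}$$
This is a plane branch with normalization $O_L$.

The ring $k[[s,x]]/(ss')$ has two branches: the branch (5), and the smooth branch $k[[x]]$. It is a germ over $k[[t,t']]/(tt')$, where $t'=s'^m$.

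**Proposition 3.6.**

1. *The germ $k[[s,x]]/(ss')$ has a smoothing.*
2. *If $I=P$, the germ $k[[s,x]]/(s')$ over $k[[t]]$ has a smoothing.*

*Proof.* Apply Proposition 2.3 to $f$, with $\Delta=u=1$ and $\psi=\theta$. We obtain an action on $A=k[[c,s,x]]$. The images of $s,s'\in B$ in $A$ are still eigenvectors with mutually inverse characters.

Let $e$ be one more invariant indeterminate. Put $\mathcal A=A[[e]]$ and $S=k[[c,e,a]]$, where $a$ is mapped to the invariant element
$$a=\varphi+es^\nu,\qquad(\varphi,\nu)=\begin{cases}(ss',\ m(p+1))&\text{in case (1)},\\(s',\ 1)&\text{in case (2)}.\end{cases}$$
The sequence $c,e,a$ is regular in $\mathcal A$, so $\mathcal A$ is flat over $S$.

This is a deformation of the germ. In case (1) take $T=s^m$, $T'=(a/s)^m$ and $b=a^m$. In case (2) take $T=s$.

Let $\mathfrak p\subset\mathcal A$ have height one, with $\mathfrak p\cap S=0$ and inertia group $H\ne1$. In case (1), $s$ divides $a$, so $s\notin\mathfrak p$. Therefore in both cases $H\subset P$ and $s^{\nu-1}\notin\mathfrak p$.

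The prime $\mathfrak q=\mathfrak p\cap A$ has inertia group $H$ and height at most one. Proposition 2.3 gives
$$1\le d(H)\le\operatorname{ht}\mathfrak q\le1.$$
So $H$ is cyclic, and $\mathfrak p=\mathfrak q[[e]]$.

Since $\nu$ is prime to $p$, the coefficient of $e$ in
$$\partial a/\partial s=\partial\varphi/\partial s+e\nu s^{\nu-1}$$
does not lie in $\mathfrak q$. Thus $\partial a/\partial s\notin\mathfrak p$, and $\Omega_{\mathcal A/S}\otimes\kappa(\mathfrak p)$ has dimension one. Proposition 1.5 applies. ∎

**Corollary 3.7.** *If $I$ is nilpotent, $O_L$ contains an $I$-stable $k[[t]]$-subalgebra with fraction field $L$ which has embedding dimension at most $2$ and has a smoothing.*

*Proof.* Here $I=P\times C$. Apply Proposition 3.6(2) to $L^C/k((t))$. This gives an order $k[[t]][w]$ in $L^C$ and a smoothing $\mathcal A_1$ of it over $R[[T]]$.

Choose $\alpha\in\mathfrak m_R$ such that $T=\alpha$ is not a branch point of the generic fibre, and put
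$$\mathcal A=\mathcal A_1[U]/(U^m-T+\alpha).$$
Let $C$ act on $U$ by the Teichmüller lift of its character on $s$. The ring $\mathcal A[1/p]$ is regular, because the two branch loci are disjoint. The special fibre is $k[[s]][w]\subset O_L$. ∎

### 3.4. Application to Galois lifting

*Proof of Theorem A.* Choose a point of $Y$ above each branch point, and let $I$ be its stabilizer.

If $I$ is nilpotent, pinch $Y$ equivariantly along the orbit of this point, so that the completed local ring becomes the order of Corollary 3.7.

Otherwise, take the smoothing of Proposition 3.6(1), with base $R[[T,T']]/(TT'-b)$. Identify the completed local ring of $\mathcal X$ at the branch point with $R[[T]]$, and blow up the ideal $(T,b)$. This attaches a line with coordinate $t'$, and creates a node with the required completed local ring.

Let $Z$ be the Katz–Gabber cover of this line associated with the auxiliary action on $k[[x]]$. Attach $\operatorname{Ind}_I^GZ$ to $Y$ equivariantly, by means of the inclusion
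$$k[[s,x]]/(ss')\subset O_L\times k[[x]].$$

We obtain a connected $G$-cover $Y_0\to\mathcal X'_k$ satisfying (1), (2) and (3). Its singular germs have smoothings by construction. Its other ramified germs are smooth and tame, and are lifted by extracting a root of $T$. Lemma 1.4 gives $\mathcal Y\to\mathcal X'$. ∎

*Proof of Theorem B.* The quotient $Y_0/G$ is nodal. The germs at nodes have smoothings by Proposition 3.4. Those at smooth points have smoothings by Theorems 1.2 and 1.3. Apply Lemma 1.4. ∎

*Proof of Corollary C.* (1) A finite group acting faithfully on a branch has the form $P\rtimes C$. Conversely, given such a group, Proposition 3.3 provides local actions with tangent characters $\theta,\theta^{-1}$ and weights $1,-1$. Glue their Katz–Gabber curves transversally at the points above $t=0$, and apply Theorem B.

(2) The assertion about ordinary curves is [Na, Theorem 2]. By Example 3.2, each local action on $Y$ has weight $-1$. If its tangent character is $\theta$, choose a local action of the same group with tangent character $\theta^{-1}$ and weight $1$. The node formed by these two branches has a smoothing by Proposition 3.4. Repeat the proof of Theorem A using these nodes at all branch points. ∎

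## 4. Limits of the lifting theorem

### 4.1. The attached lines cannot be omitted

**Proposition 4.1.** *For every $r$ there is a local action such that every smoothable germ over $k[[t]]$ having it as normalization has embedding dimension at least $r$.*

*Proof.* Choose a prime $\ell\ne p$ such that $p$ generates a subgroup of index at least $r$ in $\mathbb F_\ell^\times$. A large prime which splits completely in $\mathbb Q(\zeta_r,p^{1/r})$ will do.

The group $C=\mathbb Z/\ell$ then has pairwise non-isomorphic nontrivial irreducible $\mathbb F_p[C]$-modules $P_1,\dots,P_r$. Put $P=\prod P_i$, and take any local action of $I=P\rtimes C$. Let $\mathcal A$ be a smoothing of a germ $O$ as in the statement.

The normal local ring $\mathcal A^P$ has degree $\ell$ over $R[[T]]$ and is étale at the generic point of the special fibre. By purity it is ramified on the generic fibre. After enlarging $R$ and conjugating, we get a point $\xi:\mathcal A\to R$ fixed by $C$. The stabilizer of $\xi$ is cyclic, so it contains no $P_i$.

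Fix $i$. Let $\varpi\in\mathfrak m_R$ generate the nonzero ideal spanned by the elements $\xi(\sigma b)-\xi(b)$, for $\sigma\in P_i$ and $b\in\mathcal A$. For $\sigma\in P_i\rtimes C$, the map
$$D_\sigma=\varpi^{-1}(\xi\circ\sigma^{-1}-\xi)\bmod\mathfrak m_R$$
induces a derivation $O\to k$. The $D_\sigma$ form a nonzero cocycle with values in the tangent space of $O$, and this cocycle vanishes on $C$.

Take a simple quotient of the submodule generated by its values. It is a character $\chi_i$ of $C$, and $D$ induces a nonzero $C$-equivariant homomorphism $P_i\to k(\chi_i)$. So $\chi_i$ occurs both in $P_i\otimes k$ and in the tangent space. The characters $\chi_1,\dots,\chi_r$ are distinct, which proves the bound. ∎

### 4.2. Nodes do not suffice

The following argument is a version for annuli of Bertin's count of fixed points [Be].

**Proposition 4.2.** *For every $p$ there is a local action of a $p$-group which has no smoothing, and which is not a branch of any smoothable node with generically free action.*

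*Proof.* For a local action of a $p$-group and $\sigma\ne1$, put $\iota(\sigma)=\operatorname{ord}_z(\sigma(z)/z-1)\ge1$.

Suppose that the action is the $x$-branch of a node with a smoothing $R[[x,y]]/(xy-a)$. The functions $\sigma(x)$ and $x$ have the same divisor, so $\sigma(x)/x$ is a unit. The zeros of $\sigma(x)/x-1$ on the open annulus are the fixed points of $\sigma$. They are simple, since the characteristic is zero.

Let $v$ be the valuation of $R$. The valuation of $\sigma(x)/x-1$ on the circle $v(x)=\rho$ is a concave piecewise linear function of $\rho\in[0,v(a)]$. It vanishes at both ends, because the action is faithful on both branches. Its initial slope is $\iota(\sigma)$, and at each $\rho$ its slope drops by the number of zeros on that circle. Hence
$$\iota(\sigma)=\sum_{\xi\in\operatorname{Fix}(\sigma)}\Bigl(1-\frac{v(x(\xi))}{v(a)}\Bigr).$$

Let $\nu$ have order $p$. The stabilizer of a point in characteristic zero is cyclic, so it contains at most $p$ solutions of $\sigma^p=\nu$. Therefore
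$$\sum_{\sigma^p=\nu}\iota(\sigma)\le p\,\iota(\nu). \tag{6}$$
If instead the local action itself has a smoothing, then $\sigma$ has $\iota(\sigma)+1$ fixed points in the disc, and (6) holds with $\iota+1$ in place of $\iota$.

We construct an action violating both inequalities. Put $q=p^4$, and let $E=\mathbb F_q$ act on $K=k((1/\xi))$ by translations of an indeterminate $\xi$. Let $V$ be the image, in $K/\{b^p-b:b\in K\}$, of the polynomials in $\mathbb F_q[\xi]$ of degree at most $2p-1$. It is finite and $E$-stable.

Let $L/K$ be the corresponding Artin–Schreier extension, with group $M$ dual to $V$. Then $L/K^E$ is Galois, and its group $P$ is an extension of $E$ by $M$. Every character of $M$ has conductor at most $2p$. The conductor-discriminant formula gives
$$\sum_{\nu\in M\setminus\{1\}}(\iota(\nu)+1)\le2p(|M|-1).$$
Let $n_0$ be the number of $\sigma\in P$ with $\sigma^p\ne1$. Summing either form of (6) over $M\setminus\{1\}$ would give
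$$n_0\le p(2p-1)|M|. \tag{7}$$

Fix a nonzero $e\in E$. For $c\in\mathbb F_q$, the sum of the $\mathbb F_pe$-translates of $-ce^{1-p}\xi^{p-1}(\xi^p-e^{p-1}\xi)$ is $c(\xi^p-e^{p-1}\xi)$. Its class in $V$ is that of $(c^{1/p}-ce^{p-1})\xi$, which is nonzero for suitable $c$ because $q>p$. So the norm $N_e$ of the subgroup $\mathbb F_pe$ is nonzero on $V$, and hence on $M$.

If $\sigma$ lifts $e$, then $(\nu\sigma)^p=N_e(\nu)\sigma^p$ for $\nu\in M$. At most $|M|/p$ elements of the coset $M\sigma$ therefore have order $p$. It follows that
$$n_0\ge(p^4-1)(1-1/p)|M|>p(2p-1)|M|,$$
contradicting (7). ∎

Applying Theorem 1.2 to the actions of Propositions 4.1 and 4.2 gives covers of $\mathbb P^1_k$ which show that Theorem A is sharp in the two senses announced.

## References

[Be] J. Bertin, *Obstructions locales au relèvement de revêtements galoisiens de courbes lisses*, C. R. Acad. Sci. Paris 326 (1998), 55–58.

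[BM] J. Bertin, S. Maugeais, *Déformations équivariantes des courbes semistables*, Ann. Inst. Fourier 55 (2005), 1905–1941.

[Bo] N. Bourbaki, *Algèbre commutative*, Chap. V, §2, no. 2.

[CGH] T. Chinburg, R. Guralnick, D. Harbater, *The local lifting problem for actions of finite groups on curves*, Ann. Sci. Éc. Norm. Supér. 44 (2011), 537–605.

[DM] P. Deligne, D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969), 75–109.

[Ek] T. Ekedahl, *Boundary behaviour of Hurwitz schemes*, arXiv:alg-geom/9501006.

[Ga] M. Garuti, *Prolongement de revêtements galoisiens en géométrie rigide*, Compositio Math. 104 (1996), 305–331.

[Gr] B. Green, *Automorphisms of formal power series rings over a valuation ring*, in Valuation Theory and its Applications II, Fields Inst. Commun. 33 (2003).

[GM] B. Green, M. Matignon, *Liftings of Galois covers of smooth curves*, Compositio Math. 113 (1998), 237–272.

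[Ha] T. Hayashi, *The strong Oort conjecture in odd characteristic*, arXiv:2612.26207.

[He1] Y. Henrio, *Relèvement galoisien des revêtements de courbes nodales*, arXiv:math/0009154.

[He2] Y. Henrio, *Arbres de Hurwitz et automorphismes d'ordre $p$ des disques et des couronnes $p$-adiques formels*, arXiv:math/0011098.

[KR] J. Kalita, A. Ray, *The local lifting conjecture for dihedral groups of order $2p^n$*, arXiv:2611.29297.

[Ka] N. Katz, *Local-to-global extensions of representations of fundamental groups*, Ann. Inst. Fourier 36 (1986), 69–106.

[Na] S. Nakajima, *$p$-ranks and automorphism groups of algebraic curves*, Trans. Amer. Math. Soc. 303 (1987), 595–607.

[Ob] A. Obus, *Lifting of curves with automorphisms*, arXiv:1703.01191.

[OW] A. Obus, S. Wewers, *Cyclic extensions and the local lifting problem*, Ann. of Math. 180 (2014), 233–284.

[Po] F. Pop, *The Oort conjecture on lifting covers of curves*, Ann. of Math. 180 (2014), 285–322.

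[Sa] M. Saïdi, *Fake liftings of Galois covers between smooth curves*, arXiv:1010.1311.

[St] The Stacks Project, chapters *Quot and Hilbert Spaces* and *Moduli of Curves*.
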